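# Variational inequalities with functional constraints: near-optimal complexity without Lagrange multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, He and Muehlebach solve monotone variational inequalities with smooth convex constraints without assuming that Lagrange multipliers exist. After $T$ steps, their gap and constraint violation are both $O(T^{-1/2})$. Under the same assumptions we keep their gap bound and reduce the violation to $O(T^{-2}(\log\log T)^2)$, which is optimal up to the $\log\log$ factor. For Lipschitz operators we compute a *strong* $\varepsilon$-solution with $O(1/\varepsilon)$ operator calls and $O(\varepsilon^{-1/2}\log\log(1/\varepsilon))$ constraint calls, with no constraint qualification. If a multiplier exists, the extra factor is at most doubly logarithmic in its norm, which the algorithms need not know.

## 1. Problem and results

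Let $X\subseteq\mathbb R^d$ be closed and convex (possibly $\mathbb R^d$), let $x_0\in X$, and put
$$g=\max_{1\le i\le m}g_i,\qquad C=\{x\in X:g(x)\le0\}.$$
We assume that $C$ is nonempty and lies within distance $R>0$ of $x_0$. The operator $F$ is monotone on $X$. For some $H,\ell>0$, some $\nu,\rho\in[0,1]$, and all distinct $x,y\in X$,
$$\|F(x)-F(y)\|\le H\|x-y\|^\nu,\tag{F}$$
$$0\le g_i(x)-g_i(y)-\langle g_i'(y),x-y\rangle\le\frac{\ell}{1+\rho}\|x-y\|^{1+\rho}.\tag{G}$$
Bounded operators have $\nu=0$ and Lipschitz operators have $\nu=1$. Lipschitz constraints have $\rho=0$ and smooth constraints have $\rho=1$.

Define
$$\operatorname{Gap}(y)=\sup_{x\in C}\langle F(x),y-x\rangle,\qquad \operatorname{Gap}_S(y)=\sup_{x\in C}\langle F(y),y-x\rangle .$$
The function $\operatorname{Gap}$ is convex, and $\operatorname{Gap}\le\operatorname{Gap}_S$. A point $y\in X$ with $g(y)\le\delta$ is a *weak $(\varepsilon,\delta)$-solution* if $\operatorname{Gap}(y)\le\varepsilon$. It is a *strong* one if $\operatorname{Gap}_S(y)\le\varepsilon$. For $\delta=\varepsilon$, the weak notion is that of [1].

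An *operator call* evaluates $F$ at a point. A *constraint call* evaluates all $g_i$ and $g_i'$ at a point. A *QP* is a Euclidean projection onto the intersection of $X$ with $m$ halfspaces.

Two quantities appear in our bounds but are never used by the algorithms. The first is $M=\inf_{x\in C}\|F(x)\|$. The second is $\Lambda$, the infimum of $\|\lambda\|_1$ over pairs $(x^*,\lambda)\in C\times\mathbb R_+^m$ satisfying
$$\langle F(x^*),y-x^*\rangle+\sum_i\lambda_ig_i(y)\ge0\quad\text{for all }y\in X.$$
Every KKT pair qualifies. We set $\Lambda=\infty$ if there is no such pair. When $\Lambda<\infty$,
$$\operatorname{Gap}(y)\ge-\Lambda\max\{g(y),0\}.\tag{1}$$

### Previous results

Take $\delta=\varepsilon$ and smooth constraints.

- Zhang, He and Muehlebach [1] treat bounded $F$ without assuming multipliers. They use $O(\varepsilon^{-2})$ operator calls, constraint calls and QPs, and ask whether $O(1/\varepsilon)$ is possible for Lipschitz $F$. Zhou et al. [2] reanalyse their method under weaker assumptions.
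- Yao et al. [3] obtain gap and violation $O(1/T)$ for strongly monotone $F$. For Lipschitz $F$ they obtain gap $O(1/T)$ under a constraint qualification, but their violation bound does not tend to zero.
- Boob, Deng and Khalafi [4] find weak solutions for Lipschitz $F$ with $O(1/\varepsilon)$ calls of both kinds, assuming multipliers exist.
- Wu, Luo and Ouyang [5] have the best bounds we know: weak solutions for Lipschitz $F$ with $O(1/\varepsilon)$ operator calls and $O(\varepsilon^{-1/2})$ constraint-gradient calls, without knowing the smoothness constants. They assume Slater's condition and a KKT pair. Their basic estimate on the Lagrangian gap after $k$ outer steps is $O(\bar\Lambda\ell R^2/k^2)$, for multipliers up to an input parameter $\bar\Lambda$.
- For strong solutions, the ACVI methods [6] need $O(\varepsilon^{-2})$ iterations, under multiplier and strictness assumptions.

For convex minimization, Zhang and Lan [7] obtain $O(\varepsilon^{-1/2})$ with a multiplier-dependent constant. Deng, Lan and Lin [8] obtain the optimal Hölder rates times a factor $\min\{(\Lambda+1)\log(\Lambda+1),\log(1/\varepsilon)\}$.

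### New results

Write $\kappa(B)=2+2\log_2\log_2\max\{2,B\}$.

**Theorem 1 (weak solutions).** For $\varepsilon,\delta>0$, put
$$n=\Big(\frac{2HR^{1+\nu}}{\varepsilon}\Big)^{\frac2{1+\nu}},\quad K=\Big\lceil\Big(\frac{24\ell R^{1+\rho}}{\delta}\Big)^{\frac2{1+3\rho}}\Big\rceil,\quad \kappa_1=\kappa\Big(\frac{\min\{6MR\sqrt K,\ \Lambda\delta\}}{\varepsilon}\Big).$$
The algorithm of Section 3 returns a weak $(\varepsilon,\delta)$-solution. It uses at most $1+4n$ operator calls, $\kappa_1K$ constraint calls, $2n+\kappa_1K$ QPs, and $2n$ projections onto $X$.

**Corollary 2.** Assume the hypotheses of [1, Theorem 1]. In particular, $X=\mathbb R^d$, $\|F\|\le L_F$, the $g_i$ are $\ell_g$-smooth, and $\|x\|\le D$ on $C$. For $T\ge12$, at most $T$ calls of each kind and $T$ QPs give a point $\hat x$ with
$$\operatorname{Gap}(\hat x)\le\frac{12L_FD}{\sqrt T},\qquad g(\hat x)\le O\Big(\frac{\ell_gD^2(\log\log T)^2}{T^2}\Big).$$

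*Proof.* Take $x_0=0$, $R=D$, $\nu=0$, $H=2L_F$, $\rho=1$, $\varepsilon=12L_FD/\sqrt T$, $K=\lfloor T/(2\kappa(T))\rfloor$ and $\delta=24\ell_gD^2/K^2$. Then $n=T/9$ and $\kappa_1\le\kappa(T)$. ∎

**Theorem 3 (strong solutions).** Let $F$ be $H$-Lipschitz and each $\nabla g_i$ be $\ell$-Lipschitz on $X$. Put $\kappa_2=\kappa(\min\{2MR,\Lambda\delta\}/\varepsilon)$ and
$$L=\Big\lceil\log_{10}\Big(2+\frac{2R(\|F(x_0)\|+16HR)}{\varepsilon}+\frac{2R(\max_i\|\nabla g_i(x_0)\|+8\ell R)}{\delta}\Big)\Big\rceil .$$
The algorithm of Section 4 returns a strong $(\varepsilon,\delta)$-solution using
$$O(HR^2/\varepsilon+L)\ \text{ operator calls},\qquad O(\kappa_2R\sqrt{\ell/\delta}+L)\ \text{ constraint calls}.$$
The number of QPs and projections is of the order of their sum.

Both theorems answer the question of [1] affirmatively. Compared with [5], they remove Slater's condition and the existence of multipliers, and Theorem 3 upgrades weak solutions to strong ones. When $\delta=\varepsilon$ and $\Lambda<\infty$, both extra factors are at most $\kappa(\Lambda)$, so nothing is lost in the dependence on $\varepsilon$.

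The order $1/\varepsilon$ for operator calls is optimal already for bilinear saddle problems [9]. The order $R\sqrt{\ell/\delta}$ for constraint calls is also necessary (Section 6). Section 5 treats strongly monotone operators, removes the QPs, and removes the need to know $H$ and $\nu$. It also shows that the $\log\log$ factor disappears on average over dyadic accuracies.

**Ideas and credit.** Our basic routine combines Tseng's forward-backward-forward step [10] with accelerated linearized constraints [7]. It is a form of sliding [11], and its subproblem resembles that of [5]. Bisection over the exponent of a step size is used by Carmon and Hinder [12].

The main new point is a dichotomy that replaces multiplier bounds. A run that moves little is nearly feasible. A run that moves a lot has a *negative* gap, proportional to the bound on its violation. Mixing two such runs with neighbouring step sizes cancels the gap and keeps the violation small.

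## 2. The basic routine

A *run* has an integer parameter $K\ge1$, parameters $\beta>0$ and $\sigma\ge0$, and positive numbers $(b_t,\gamma_t)_{t=1}^N$ satisfying
$$\sum_tb_t=1,\qquad b_{t+1}\gamma_{t+1}\le b_t(\gamma_t+2\sigma).\tag{2}$$
We use $\sigma=0$ except in Proposition 7.

Partition the time interval $(0,1]$ in two ways. The *operator intervals* $I_1,\dots,I_N$ are consecutive and have lengths $b_t$. The *constraint intervals* are $J_k=(A_{k-1},A_k]$, where $A_k=k^2/K^2$. Their lengths satisfy $a_k\le2k/K^2$. The nonempty sets $I_t\cap J_k$ are called *cells*. There are at most $N+K-1$ of them.

Set $u_1=v_0=\bar x_0=x_0$. Process the cells from left to right, defining a function $z(\cdot)$ that is constant on each cell.

1. **At the start of $I_t$,** evaluate $F(u_t)$.
2. **At the start of $J_k$,** make a constraint call at $y_k=(A_{k-1}\bar x_{k-1}+a_kv_{k-1})/A_k$. Put
$$l_{k,i}(z)=g_i(y_k)+\langle g_i'(y_k),z-y_k\rangle,\qquad P_k=\{z\in X:l_{k,i}(z)\le0\ \forall i\}\supseteq C.$$
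3. **On the cell $I_t\cap J_k$,** let $z(\cdot)$ equal the solution of the QP
$$\min_{z\in P_k}\ \langle F(u_t),z\rangle+\frac{\gamma_t}2\|z-u_t\|^2+\frac\beta{a_k}\|z-v_{k-1}\|^2.\tag{3}$$
4. **At the end of $J_k$,** let $v_k$ be the average of $z(\cdot)$ on $J_k$. Put $\bar x_k=(A_{k-1}\bar x_{k-1}+a_kv_k)/A_k$.
5. **At the end of $I_t$,** let $w_t$ be the average of $z(\cdot)$ on $I_t$. Put
$$\tilde u_t=w_t-\frac{F(w_t)-F(u_t)}{\gamma_t},\qquad u_{t+1}=\Pi_X\Big(\frac{\gamma_t\tilde u_t+2\sigma w_t}{\gamma_t+2\sigma}\Big).$$

The run returns a point and its *movement*:
$$\bar x=\bar x_K=\sum_ka_kv_k=\sum_tb_tw_t,\qquad S=\sum_k\|v_k-v_{k-1}\|^2.$$
The values $F(w_N)$ and $u_{N+1}$ are needed only in the analysis. A run therefore costs $2(N-1)$ operator calls besides $F(x_0)$, together with $K$ constraint calls, at most $N+K-1$ QPs, and $N-1$ projections onto $X$.

**Lemma 4.** Put
$$\psi_t=\frac{\|F(w_t)-F(u_t)\|^2}{2\gamma_t}-\frac{\gamma_t}2\|w_t-u_t\|^2.$$
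Whether or not $C$ is bounded, every $x\in C$ satisfies
$$\sum_tb_t\big[\langle F(w_t),w_t-x\rangle-\sigma\|w_t-x\|^2\big]\le\Big(\beta+\frac{b_1\gamma_1}2\Big)\|x_0-x\|^2-\beta S+\sum_tb_t\psi_t.\tag{4}$$
Moreover,
$$g(\bar x)\le2\ell S^{\frac{1+\rho}2}K^{-\frac{1+3\rho}2},\qquad\|\bar x-x_0\|\le\sqrt{KS}.\tag{5}$$

*Proof.* Since $x\in P_k$, optimality in (3) gives
$$\langle F(u_t)+\gamma_t(z-u_t),z-x\rangle+\frac{2\beta}{a_k}\langle z-v_{k-1},z-x\rangle\le0.$$
Both terms are convex in $z$. Integrate over $(0,1]$, applying Jensen's inequality to the first term on each $I_t$ and to the second on each $J_k$. Since
$$2\langle v_k-v_{k-1},v_k-x\rangle=\|v_k-x\|^2-\|v_{k-1}-x\|^2+\|v_k-v_{k-1}\|^2,$$
we obtain
$$\sum_tb_t\langle F(u_t)+\gamma_t(w_t-u_t),w_t-x\rangle\le\beta(\|x_0-x\|^2-S).\tag{6}$$

By definition, $F(w_t)=F(u_t)+\gamma_t(w_t-u_t)+\gamma_t(u_t-\tilde u_t)$. Expanding squares gives
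$$\gamma_t\langle u_t-\tilde u_t,w_t-x\rangle=\frac{\gamma_t}2\big(\|u_t-x\|^2-\|\tilde u_t-x\|^2\big)+\psi_t.$$
Convexity of the squared norm and nonexpansiveness of $\Pi_X$ give
$$\gamma_t\|\tilde u_t-x\|^2+2\sigma\|w_t-x\|^2\ge(\gamma_t+2\sigma)\|u_{t+1}-x\|^2.$$
Hence the left side of (4) exceeds that of (6) by at most
$$\sum_tb_t\Big[\frac{\gamma_t}2\|u_t-x\|^2-\frac{\gamma_t+2\sigma}2\|u_{t+1}-x\|^2+\psi_t\Big].$$
The distance terms telescope by (2). This proves (4).

Next, $\bar x_k-y_k=(a_k/A_k)(v_k-v_{k-1})$. Apply the upper bound in (G) at $\bar x_k$ and the lower bound at $\bar x_{k-1}$. Because $l_{k,i}$ is affine,
$$A_kg_i(\bar x_k)\le A_{k-1}g_i(\bar x_{k-1})+a_kl_{k,i}(v_k)+\frac{\ell\,a_k^{1+\rho}}{(1+\rho)A_k^\rho}\|v_k-v_{k-1}\|^{1+\rho}.\tag{7}$$
Here $l_{k,i}(v_k)\le0$, since $v_k\in P_k$. The last coefficient is at most
$$\frac{2^{1+\rho}\ell\,k^{1-\rho}}{(1+\rho)K^2}\le2\ell K^{-1-\rho},$$
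using $2^\rho\le1+\rho$. Hölder's inequality gives $\sum_k\|v_k-v_{k-1}\|^{1+\rho}\le K^{(1-\rho)/2}S^{(1+\rho)/2}$. Summing (7) proves the first part of (5). The second holds because every $v_k$ is within $\sqrt{KS}$ of $x_0$. ∎

## 3. Weak solutions

Both main algorithms use the following search. The labels need not be monotone in the level.

**Lemma 5.** Let $j_0\ge-1$ be declared *low*. Suppose a test labels each integer $j>j_0$ *low* or *high*, and every tested low level satisfies $2^{j+1}\le B$. Then one can find a low $j\ge j_0$ with $j+1$ high by testing at most $2+2\log_2\max\{1,j-j_0\}$ distinct levels. For $j_0=-1$ this is at most $\kappa(B)$.

*Proof.* Test $j_0+2^r$ for $r=0,1,\dots$ until a high level appears. If $r=0$, return $j_0$. Otherwise bisect between $j_0+2^{r-1}$ and $j_0+2^r$, keeping a low left endpoint and a high right endpoint. This takes $2r$ tests in total, and the result satisfies $j-j_0\ge2^{r-1}$. ∎

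**Proof of Theorem 1.**

*The operator error.* Suppose $F$ is $\sigma$-strongly monotone, allowing $\sigma=0$. Then the left side of (4) is at least $\langle F(x),\bar x-x\rangle$, so
$$\operatorname{Gap}(\bar x)\le E+\beta(R^2-S),\qquad E:=\frac{b_1\gamma_1}2\sup_{x\in C}\|x_0-x\|^2+\sum_tb_t\psi_t.\tag{8}$$
For any $r>0$,
$$\gamma_t\ge Hr^{\nu-1}\quad\Longrightarrow\quad\psi_t\le Hr^{1+\nu}/2.\tag{9}$$
Indeed, if $\|w_t-u_t\|\ge r$, then (F) gives $\psi_t\le0$. Otherwise $\psi_t\le H^2r^{2\nu}/(2\gamma_t)$.

Take $b_t=1/N$, $r=R/\sqrt N$ and $\gamma_t=Hr^{\nu-1}$. Then $E\le HR^{1+\nu}N^{-(1+\nu)/2}$.

*The levels.* Level $j\ge0$ is the run with this schedule, the $K$ of the theorem, and
$$e_j=2^{j-1}\varepsilon,\qquad\beta=e_j/R^2,\qquad N=N_j=\big\lceil(HR^{1+\nu}/e_j)^{2/(1+\nu)}\big\rceil.$$
Call its output $x^j$, and put $s_j=S/R^2$. By (5) and (8),
$$\operatorname{Gap}(x^j)\le e_j(2-s_j),\qquad g(x^j)\le\frac\delta{12}\max\{1,s_j\}.\tag{10}$$

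Label the level *high* if $s_j\le4$. In that case
$$\operatorname{Gap}(x^j)\le2e_j,\qquad g(x^j)\le\delta/3.\tag{11}$$
Otherwise label it *low*. Then $(y,s)=(x^j,s_j)$ is a *witness for level $j$*, meaning that
$$s>4,\qquad\operatorname{Gap}(y)\le-e_js/2,\qquad g(y)\le\delta s/12.\tag{12}$$

*Low levels are bounded.* Let $j$ be low. By (5), every $x\in C$ satisfies
$$\|x^j-x\|\le R(1+\sqrt{Ks_j})\le\tfrac34R\sqrt K\,s_j.$$
Thus $\operatorname{Gap}(x^j)\ge-\frac34MR\sqrt K\,s_j$, and (12) gives $2^{j+1}\le6MR\sqrt K/\varepsilon$. If $\Lambda<\infty$, then (1) and (12) also give $e_j\le\Lambda\delta/6$, so $2^{j+1}\le\Lambda\delta/\varepsilon$.

*The output.* Apply Lemma 5 with $j_0=-1$. It returns a level $j$ after at most $\kappa_1$ runs. If $j=-1$, level $0$ is high, and we return its output, which is a solution by (11).

Otherwise let $(y,s)$ be the witness for level $j$, and return
$$\hat x=\frac{8y+s\,x^{j+1}}{8+s}.$$
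Convexity, (11), (12) and $e_{j+1}=2e_j$ give
$$\operatorname{Gap}(\hat x)\le\frac{-4e_js+4e_js}{8+s}=0,\qquad g(\hat x)\le\frac{2\delta s/3+\delta s/3}{8+s}\le\delta.$$

*The cost.* Each level is run at most once, and
$$\sum_{j\ge0}(N_j-1)\le n\sum_{j\ge0}2^{-2j/(1+\nu)}\le2n.$$
The value $F(x_0)$ is shared by all runs. The stated counts follow. ∎

**Remark.** If $F$ is a subgradient selection of a convex function $f$, the same algorithm gives $f(\hat x)-\inf_Cf\le\varepsilon$. Indeed, $f-\inf_Cf$ is convex, dominates $\operatorname{Gap}$, and satisfies (8) by (4) with $\sigma=0$. For constraint calls, this replaces the logarithmic factor of [8] by a doubly logarithmic one.

## 4. Strong solutions

We now prove Theorem 3. We add a slack variable, search for a regularization strength, and then apply recursive regularization, an idea from [13].

Put $\tau=\delta/(14R)$. For $Z=(x,r)\in X\times\mathbb R$, define
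$$\hat F(Z)=(F(x),0),\qquad\hat g_i(Z)=g_i(x)-\tau r,\qquad\hat C=\{Z\in X\times\mathbb R:\hat g_i(Z)\le0\ \forall i\}.$$
The set $\hat C$ is closed and convex and contains $C\times\{0\}$. Write $Z_0=(x_0,0)$.

For an anchor $a$ and $\mu>0$, let $\mathcal T(Z)=\hat F(Z)+\mu(Z-a)$. This operator is $\mu$-strongly monotone and $(H+\mu)$-Lipschitz. Hence there is a unique point $W=W(a,\mu)\in\hat C$ with
$$\langle\mathcal T(W),W-Z\rangle\le0\quad\text{for all }Z\in\hat C\tag{13}$$
(see [17, Theorem 2.3.3]).

Let $\operatorname{Prox}(Y,a,\mu,\Delta)$ be the run on $(\mathcal T,\hat g,X\times\mathbb R)$ started at $Y$, with
$$N=\Big\lceil\frac{100(H+\mu)}\mu\Big\rceil,\quad b_t=\frac1N,\quad\gamma_t=H+\mu,\quad\beta=\frac\mu{200},\quad K=\Big\lceil\sqrt{800\ell\Delta/\tau}\Big\rceil.$$

**Lemma 6.** Its output $(\bar Z,S)$ satisfies
$$100\|\bar Z-W\|^2\le\|Y-W\|^2+S\Big(\frac{\|a-W\|}{4\Delta}-\frac12\Big).\tag{14}$$

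*Proof.* Here all $\psi_t\le0$. Apply (4) at $W$, followed by strong monotonicity and Jensen's inequality:
$$\langle\mathcal T(W),\bar Z-W\rangle+\mu\|\bar Z-W\|^2\le\frac\mu{100}\|Y-W\|^2-\frac{\mu S}{200}.$$
By (5), $\hat g_i(\bar Z)\le2\ell S/K^2\le\tau S/(400\Delta)$. Therefore $\bar Z+(0,S/(400\Delta))\in\hat C$. The last coordinate of $\mathcal T(W)$ has absolute value at most $\mu\|a-W\|$. So (13) gives
$$\langle\mathcal T(W),\bar Z-W\rangle\ge-\frac{\mu\|a-W\|S}{400\Delta}.$$
Combining the two inequalities proves (14). ∎

### Step 1: choosing the regularization

Put
$$\mu_j=2^{j-1}\varepsilon/R^2,\qquad p_j=W(Z_0,\mu_j)-Z_0,\qquad D_j=\|p_j\|,\qquad\Delta=4R.$$
Test level $j$ by running $\operatorname{Prox}(Z_0,Z_0,\mu_j,\Delta)$. Label it *high* if $S\le4\Delta^2$ and $\|\bar Z-Z_0\|\le9\Delta/8$, and *low* otherwise.

If $S>4\Delta^2$, then $D_j>\Delta$, since otherwise the right side of (14) would be negative. If $S\le4\Delta^2$, then
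$$S\Big(\frac{D_j}{4\Delta}-\frac12\Big)\le\max\{0,\Delta D_j-2\Delta^2\}\le D_j^2/8,$$
and (14) gives $\|\bar Z-W(Z_0,\mu_j)\|\le D_j/8$. By the triangle inequality,
$$\text{low}\ \Rightarrow\ D_j>4R;\qquad\text{high}\ \Rightarrow\ D_j\le6R\ \text{ and }\ \|\bar Z-W(Z_0,\mu_j)\|\le D_j/8.$$

Suppose $j$ is low, and write $W(Z_0,\mu_j)=(\xi,r)$. For $x\in C$, monotonicity and (13) at $(x,0)$ give
$$\langle F(x),\xi-x\rangle\le-\mu_jD_j(D_j-R).$$
Since $\|\xi-x\|\le D_j+R$ and $D_j>4R$, this implies $\mu_j\le5M/(12R)$. Since $g(\xi)\le\tau D_j$, (1) also implies $\mu_j\le\Lambda\tau/(3R)$. Thus $2^{j+1}\le\min\{2MR,\Lambda\delta\}/\varepsilon$.

By Lemma 5, at most $\kappa_2$ tests find a high level $j$ such that $j=0$ or $j-1$ is low. In the second case, add the inequalities (13) for the two levels, each tested at the other solution. Monotonicity gives $\langle2p_j-p_{j-1},p_j-p_{j-1}\rangle\le0$. By Cauchy–Schwarz,
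$$(D_{j-1}-D_j)(D_{j-1}-2D_j)\le0,$$
so $D_j\ge D_{j-1}/2>2R$.

Write $\mu=\mu_j$, $p=p_j$ and $D=D_j$, and let $Y_0$ be the output at this level. We have shown
$$D\le6R,\qquad\|Y_0-W(Z_0,\mu)\|\le D/8,\qquad\text{and either }\mu=\frac{\varepsilon}{2R^2}\text{ or }D>2R.\tag{15}$$

### Step 2: refining the point

Set $a_0=Z_0$. For $i=0,\dots,L-1$, put $a_{i+1}=(a_i+Y_i)/2$, and let $Y_{i+1}$ be the point returned by
$$\operatorname{Prox}\big(Y_i,\ a_{i+1},\ 2^{i+1}\mu,\ 2^{-(i+1)}\Delta\big).$$
The algorithm returns the $X$-component $\hat x$ of $Y_L$.

For the analysis, set
$$W_i=W(a_i,2^i\mu),\qquad q_i=2^i(a_i-W_i),\qquad h_i=10^{-i}D/8.$$
Note that $q_0=-p$. We prove by induction that
$$\|Y_i-W_i\|\le h_i,\qquad\|W_i-W_0\|\le D/6,\qquad\|q_i+p\|\le D/6.\tag{16}$$
The case $i=0$ follows from (15).

The operator at stage $i+1$ is the operator at stage $i$ plus $2^i\mu(\,\cdot-Y_i)$. Adding their inequalities (13) gives $\langle U,V\rangle\le0$, where $U=W_{i+1}-Y_i$ and $V=W_{i+1}-W_i$. Hence each of $\|U\|$, $\|V\|$ and $\|U+V\|$ is at most $\|U-V\|\le h_i$.

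Also $q_{i+1}-q_i=-2^i(U+V)$. Summing these increments over all stages so far, and using $\sum_{i\ge0}2^ih_i=5D/32<D/6$, proves the last two claims of (16) for $i+1$. In particular,
$$\|a_{i+1}-W_{i+1}\|\le2^{-(i+1)}\cdot7R\le2\cdot2^{-(i+1)}\Delta.$$
The coefficient of $S$ in (14) is therefore nonpositive. So $\|Y_{i+1}-W_{i+1}\|\le\|U\|/10\le h_{i+1}$, which completes the induction.

### Step 3: accuracy and cost

Write $W_L=(\xi,r)$ and let $x\in C$. By (16), $q_L$ is within $D/6$ of $-p$, and $W_L-(x,0)$ is within $R+D/6$ of $p$. Thus (13) gives
$$\langle F(\xi),\xi-x\rangle\le\mu\langle q_L,W_L-(x,0)\rangle\le\mu\Big[-\frac56D^2+\frac76D\Big(R+\frac D6\Big)\Big]=\frac{\mu D(42R-23D)}{36}.$$
The last expression is negative if $D>2R$, and it is always at most $\mu R^2$. By (15), $\operatorname{Gap}_S(\xi)\le\varepsilon/2$. Moreover $\|W_L-Z_0\|\le7R$, so $g(\xi)\le7R\tau=\delta/2$.

Finally, $\|\hat x-\xi\|\le10^{-L}R$ and $\|\hat x-x_0\|\le8R$. The Lipschitz assumptions give
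$$\operatorname{Gap}_S(\hat x)\le\operatorname{Gap}_S(\xi)+10^{-L}R\,(\|F(x_0)\|+16HR)\le\varepsilon,$$
$$g(\hat x)\le g(\xi)+10^{-L}R\,(\max_i\|\nabla g_i(x_0)\|+8\ell R)\le\delta.$$

Testing level $j$ costs $O(1+H/\mu_j)$ operator calls and $O(1+R\sqrt{\ell/\delta})$ constraint calls. Refinement stage $i$ costs $O(1+2^{-i}H/\mu)$ and $O(1+2^{-i/2}R\sqrt{\ell/\delta})$, respectively. Also $\kappa_2=O(L)$, because $M\le\|F(x_0)\|+HR$. Summing the geometric series proves Theorem 3. ∎

## 5. Extensions of Theorem 1

### Strongly monotone operators

**Proposition 7.** Let $F$ be $\sigma$-strongly monotone on $X$, with $\sigma>0$. Keeping the bound on constraint calls, the number of operator calls in Theorem 1 can be replaced by
$$1+\frac{24H^2}{\sigma\varepsilon}\quad(\nu=0),\qquad1+2\kappa_1\frac H\sigma\log\Big(1+\frac{2\sigma R^2}\varepsilon\Big)\quad(\nu=1).$$

*Proof.* It suffices to give schedules satisfying (2) with $E\le e_j$ in (8).

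For $\nu=0$, take $b_t=2t/(N(N+1))$ and $\gamma_t=\sigma(t+1)/2$. Condition (2) reduces to $(t+1)(t+2)\le t(t+5)$, which holds for $t\ge1$. Strong monotonicity and (F) give $\operatorname{diam}X\le H/\sigma$. Also $\psi_t\le H^2/(2\gamma_t)$. Hence
$$E\le\frac{H^2}{\sigma N(N+1)}+\frac{2H^2}{\sigma(N+1)}\le\frac{3H^2}{\sigma N}.$$
With $N_j=\lceil3H^2/(\sigma e_j)\rceil$, we get $\sum_j(N_j-1)\le12H^2/(\sigma\varepsilon)$.

For $\nu=1$, we may assume $\sigma\le H$, since otherwise $X$ is a single point. Take $\gamma_t=H$ and $b_t\propto q^t$, where $q=1+2\sigma/H$. Then $\psi_t\le0$ and $E\le\sigma R^2/(q^N-1)$. Take $N_j=\lceil\log(1+\sigma R^2/e_j)/\log q\rceil$ and use $\log q\ge\sigma/H$. ∎

For bounded strongly monotone operators, $T$ steps thus give gap $O(1/T)$ and violation $O(T^{-2}(\log\log T)^2)$. This improves the $O(1/T)$ violation of [3].

### A method without QPs

**Proposition 8.** Suppose $m\ge2$ and $\|g_i'\|\le G$ on $X$. Then the oracle bounds of Theorem 1 hold, up to absolute constants, with the QPs replaced by
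$$O\big(n+\kappa_1(K+GR\sqrt{\log m}/\delta)\big)$$
projections onto the intersection of $X$ with one halfspace. For $X=\mathbb R^d$, each step is explicit and takes $O(md)$ operations.

*Proof.* We aggregate the constraints by optimistic exponential weights [14]. Put
$$Q=\Big\lceil\frac{48GR\sqrt{\log m}}\delta\Big\rceil,\qquad\eta=\frac{Q\sqrt{\log m}}{GR},\qquad\Phi(V)=\frac1\eta\log\sum_ie^{\eta V_i}.$$
Split the cells further at the multiples of $1/Q$. Let cell $h$ have length $c_h\le1/Q$ and value $z_h$, and put $z_0=x_0$ and $V_0=0\in\mathbb R^m$. If cell $h$ lies in $J_k$, write $l_k=(l_{k,i})_i$ and define
$$\tilde V_h=V_{h-1}+c_hl_k(z_{h-1}),\qquad\pi_h=\nabla\Phi(\tilde V_h),\qquad V_h=V_{h-1}+c_hl_k(z_h).$$
To compute $z_h$, replace $P_k$ in (3) by $\{z\in X:\langle\pi_h,l_k(z)\rangle\le0\}$, which contains $C$. Replace the last term of (3) by
$$\frac\beta{2a_k}\|z-v_{k-1}\|^2+\frac\beta{2c_h}\|z-z_{h-1}\|^2.$$
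Redefine $S=\frac12\sum_k\|v_k-v_{k-1}\|^2+\frac12\sum_h\|z_h-z_{h-1}\|^2$. Both terms telescope as before, so (4) is unchanged.

The function $\Phi$ is convex and $\eta$-smooth in $\|\cdot\|_\infty$. Using both properties at $\tilde V_h$,
$$\Phi(V_h)-\Phi(V_{h-1})\le c_h\langle\pi_h,l_k(z_h)\rangle+\frac\eta2\|V_h-\tilde V_h\|_\infty^2\le\frac{\eta G^2}{2Q^2}\|z_h-z_{h-1}\|^2.$$
The final $V_h$ has coordinates $\sum_ka_kl_{k,i}(v_k)$. Each is therefore at most
$$\frac{\log m}\eta+\frac{\eta G^2S}{Q^2}\le\frac\delta{24}\max\{1,S/R^2\}.$$

Now choose $K$ for accuracy $\delta/4$ instead of $\delta$. Since $\sum_k\|v_k-v_{k-1}\|^2\le2S$, the last terms of (7) also sum to at most $\frac\delta{24}\max\{1,S/R^2\}$. Thus (10) holds. The rest of the proof of Theorem 1 applies, with $\|\bar x-x_0\|\le\sqrt{2KS}$. ∎

### Unknown smoothness

The constants $\ell$ and $\rho$ enter the algorithm only through the choice of $K$. Backtracking in the style of [15] removes $H$ and $\nu$.

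**Proposition 9.** Given only $R$, $\varepsilon$ and $K$ as parameters, one can compute a weak $(\varepsilon,\delta)$-solution with $\delta=24\ell R^{1+\rho}K^{-(1+3\rho)/2}$. This takes $O(n+\kappa_1)$ operator calls and $O(\kappa_1(K+\log(2+n)))$ constraint calls.

*Proof.* At level $j$, start with operator interval length $b=1$ and always use $\gamma=e_j/(bR^2)$. If an interval ends with $\psi_t>e_j/2$, restore the state at its start and halve $b$. The accepted intervals tile $(0,1]$, satisfy (2), and give $E\le e_j$.

Let $N'=(HR^{1+\nu}/e_j)^{2/(1+\nu)}$. By (9) with $r=R/\sqrt{N'}$, every length $b\le1/N'$ is accepted. So there are $O(1+N')$ accepted intervals and $O(\log(2+N'))$ rejected ones. A rejected interval of length $b$ meets at most $K\sqrt b+2$ constraint intervals, and the rejected lengths are distinct powers of $1/2$. Summing over intervals and levels gives the counts. ∎

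### No extra factor on average

**Proposition 10.** Put $\alpha=2/(1+3\rho)$. A single algorithm produces weak $(2^{-p},2^{-p})$-solutions for $p=1,2,\dots$. By its $p$-th output it has made $O(2^{2p/(1+\nu)})$ operator calls and $\omega_p2^{\alpha p}$ constraint calls, where
$$\sup_P\frac1P\sum_{p=1}^P\omega_p<\infty.$$
This bound depends only on $M$, $R$ and $\ell$, even if $\Lambda=\infty$.

*Proof.* If $(y,s)$ is a witness (12) for level $j$ at accuracy $(\varepsilon,\delta)$, then $(y,2s)$ is a witness for level $j$ at accuracy $(\varepsilon/2,\delta/2)$. So stage $p$ can start the search of Lemma 5 at the previous stage's low level $j_{p-1}$, with $j_0=-1$.

The levels $j_p$ are nondecreasing, and the bound on low levels gives $j_p=O(p)$. Stage $p$ uses $r_p\le2+2(j_p-j_{p-1})$ runs, so $\sum_{p\le P}r_p=O(P)$. Each run at stage $i$ makes $O(2^{\alpha i})$ constraint calls. Therefore
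$$\sum_{p\le P}\omega_p=O\Big(\sum_{i\le P}r_i\sum_{p\ge i}2^{-\alpha(p-i)}\Big)=O(P).$$
The operator bound follows by summing the bounds of Theorem 1 over the stages. ∎

## 6. Sharpness and what remains open

For completeness we recall the classical argument [16] that $\Omega(R\sqrt{\ell/\delta})$ constraint calls are necessary for small $\delta$, even when $F=0$.

Consider a deterministic algorithm making $k-1$ constraint calls at $y_1,\dots,y_{k-1}$ and returning $y_k$. Let $X$ be the ball of radius $R$ about $0$ in $\mathbb R^{2k}$. When $y_i$ is produced, choose a unit vector $\phi_i$ orthogonal to $y_1,\dots,y_i$ and $\phi_1,\dots,\phi_{i-1}$. Define
$$g(x)=\frac\ell8\sum_{i=1}^k(\xi_i-\xi_{i-1})^2,\qquad\xi_0=R/\sqrt k,\quad\xi_i=\langle\phi_i,x\rangle.$$
The answer at $y_i$ involves only $\phi_1,\dots,\phi_i$, so the construction is consistent. The function $g$ is convex and $\ell$-smooth, and it vanishes at $(R/\sqrt k)\sum_i\phi_i\in X$. At the output, $\xi_k=0$, so Cauchy–Schwarz gives $g(y_k)\ge\ell R^2/(8k^2)$.

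For smooth constraints, the constraint count in Theorem 1 is therefore optimal up to the factor $\kappa_1$. That in Theorem 3 is optimal up to $\kappa_2$ and the additive logarithm $L$. Proposition 10 removes the factor on average for weak solutions. We do not know whether it can be removed at every accuracy when no multiplier exists.
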